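\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\let\epsilon\varepsilon
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Global Attraction to a Decaying Breather under Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the discrete nonlinear Schr\"odinger equation on $n$ sites, with a dissipation of size $\gamma$ at the last site. Eckmann and Wayne showed that, for small $\gamma$, orbits which start very close to a breather at the first site drift slowly along the family of breathers. We remove the restrictions on the initial condition and on $\gamma$, and follow the orbit until its mass is of order one. A single exact solution, a decaying breather, attracts every solution of large mass exponentially fast, up to a phase and a time shift, after a transient which is short compared with the lifetime of a breather of that mass. No solution outlives it by more than a time independent of the mass. The constants depend only on $n$. For fixed $\gamma$ we also show that a positive fraction of the mass survives the transient whenever the first site holds a fixed fraction larger than $1/2$. For $n\ge3$, this threshold and the order of the transient are optimal.
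\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the chain of $n\ge2$ oscillators
\begin{equation}\label{eq:main}
-i\dot u_j=-(\Delta u)_j+|u_j|^2u_j+i\gamma\delta_{jn}u_n~,\qquad j=1,\dots,n~,
\end{equation}
where $(\Delta u)_j=u_{j-1}-2u_j+u_{j+1}$, except that $(\Delta u)_1=u_2-u_1$ and $(\Delta u)_n=u_{n-1}-u_n$. The mass $M=|u|^2=\sum_j|u_j|^2$ can only leave through the last site:
\begin{equation}\label{eq:mass}
\dot M=-2\gamma|u_n|^2~.
\end{equation}
When $\gamma=0$ and $M$ is large, there is a breather $e^{i\Omega t}p(M)$ of mass $M$, with $p_j(M)\approx(-1)^{j-1}M^{3/2-j}$ \cite{MA,EW18}. As mass and phase vary, these periodic orbits fill a cylinder.

The effect of $\gamma>0$ on this cylinder was described by Eckmann and Wayne \cite{EW18,EW20}. With $\epsilon\approx1/M$, they multiply amplitudes by $\epsilon^{1/2}$ and time by $1/\epsilon$. In those units the main theorem of \cite{EW20} says that, for small $\epsilon$ and $\gamma$, an orbit starting within $\gamma\epsilon^n$ of the cylinder stays within $2\gamma\epsilon^n$ of it for a time ${\rm const}/\epsilon$, while its frequency drifts at the rate $-2\gamma\epsilon^{2n-1}$. The estimate can be restarted at least until the frequency has changed by $\gamma\epsilon^n$. Caballero and Wayne \cite{CW} obtained more accurate approximations of these orbits by adding a weak driving at the first site, and studied their linear stability. Slow dissipation in other chains is analyzed in \cite{HM,CEW}, and a lower bound on the dissipation rate of rotator chains, valid for all data of large energy, is proved in \cite{DLS}. That boundary losses can produce breathers out of extended states was seen numerically in \cite{LFO}.

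We show that the drift along the breathers governs \emph{all} large solutions of \eqref{eq:main}, for \emph{all} $\gamma>0$. Some notation is needed to say this precisely. An oscillation of frequency $\lambda\ge1$ is attenuated, on its way from site $j$ to site $n$, by roughly the factor
\[
\sigma_j(\lambda)=\frac{\lambda^{j+1-n}}{\sqrt{\lambda^2+\gamma^2}}\quad(0\le j<n)~,\qquad\sigma_n(\lambda)=1~.
\]
The relaxation rate of the sites $2,\dots,n$ and the length of the transient are measured by
\[
\kappa_\lambda=\gamma\sigma_2(\lambda)^2~,\qquad T(M)=\int_1^M\frac{d\lambda}{\lambda\kappa_\lambda}~.
\]
For $n\ge3$ one has $\kappa_1=\gamma/(1+\gamma^2)$, and $T(M)$ is of order $M^{2n-4}$ at fixed $\gamma$. For $n=2$ one has $\kappa_1=\gamma$ and $T(M)=\gamma^{-1}\log M$. Finally, let
\[
\beta_j(M)=(-1)^{j-1}M^{3/2-j}\quad(j<n)~,\qquad
\beta_n(M)=-\frac{\beta_{n-1}(M)}{M-i\gamma}~,\qquad
\rho(M)=\gamma|\beta_n|^2=\frac{\gamma M^{5-2n}}{M^2+\gamma^2}~.
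\]

\begin{theorem}\label{thm:main}
Let $n\ge2$. There are $M_*,C,c>0$ such that the following holds for every $\gamma>0$. These constants, and those in $\OO(\cdot)$, depend only on $n$.
\begin{enumerate}
\item[(i)] Eq.~\eqref{eq:main} has a solution $U(t)$, $-\infty<t\le0$, whose mass decreases from $\infty$ to $M_*$. It has the form $U=e^{i\theta}b(M)$, with
\begin{gather}
b_j(M)=\beta_j(M)\bigl(1+\OO(M^{-1})\bigr)~,\qquad
\dot M=-2\rho(M)\bigl(1+\OO(M^{-1})\bigr)~,\label{eq:drift}\\
|b(M)-p(M)|=\frac{\gamma M^{3/2-n}}{\sqrt{M^2+\gamma^2}}\bigl(1+\OO(M^{-1})\bigr)~.\label{eq:width}
\end{gather}
\end{enumerate}
Let $B(M)$ be the time which $U$ takes to go from mass $M$ to mass $M_*$. Let $u$ be any solution with initial mass $M_0\ge M_*$, let $M(t)$ be its mass, and define $t_*$ by $M(t_*)=M_*$.
\begin{enumerate}
\item[(ii)] There is a constant phase $\vartheta$ such that
\[
|u(t)-e^{i\vartheta}U(t-t_*)|\le(1+\kappa_1^{-1})\,e^{-c\kappa_1t}\qquad\text{for }\ CT(M_0)\le t\le t_*~.
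\]
\item[(iii)] For $0\le t\le t_*$ one has $B(M(t))\le B(M_0)-t+C/\kappa_1$. In particular,
\[
t_*\le B(M_0)+C/\kappa_1~.
\]
\item[(iv)] Let $D(t)=\min_\vartheta|u(t)-e^{i\vartheta}b(M(t))|$. If $D(0)^2\le cM_0$, then, with $\lambda=1+D(0)^2$,
\[
D(t)\le CD(0)\,e^{-c\kappa_\lambda t}\qquad\text{for }\ 0\le t\le t_*~.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the units of \cite{EW20}, and for bounded $\gamma$, the drift \eqref{eq:drift} is $-2\gamma\epsilon^{2n-1}(1+\OO(\epsilon))$ and the distance \eqref{eq:width} is $\gamma\epsilon^n(1+\OO(\epsilon))$. Thus (i), (iv) and \eqref{eq:mass} give the confinement and the drift found there, with a constant factor in the width, over the entire life of the breather. They also show that the width $\gamma\epsilon^n$ is attained. The neighborhood in (iv) has radius of order one in those units, and (ii) and (iii) need no closeness at all.
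\end{remark}

\begin{remark}
By (iii), the longest lifetime among all solutions of mass $M$ is $B(M)+\OO(1/\kappa_1)$. As $M\to\infty$ we have, uniformly in $\gamma$,
\begin{equation}\label{eq:life}
B(M)\sim\frac{M^{2n-2}}{4(n-1)\gamma}+\frac{\gamma M^{2n-4}}{4(n-2)}~,
\end{equation}
where the last term is to be replaced by $\frac\gamma2\log M$ if $n=2$. That term expresses the suppression of losses by strong dissipation, known in the physics literature as the Zeno effect \cite{SK}.
\end{remark}

According to (ii), the only trace which the initial condition leaves, apart from a phase, is the number $m$ defined by $B(m)=t_*$. This is the initial mass of the copy of $U$ that the solution approaches. Our second result locates it.

\begin{theorem}\label{thm:mass}
Fix $n\ge2$ and $\gamma>0$. Write $Q_0=|u_1(0)|^2$ and $N_0=M_0-Q_0$. The following holds as $M_0\to\infty$.
\begin{enumerate}
\item[(a)] Uniformly over all initial conditions,
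\[
Q_0-N_0-o(M_0)\le m\le Q_0+\tfrac13N_0+o(M_0)~.
\]
If $N_0\le Q_0/(4n)$, then $m=Q_0+o(M_0)$.
\item[(b)] If $n\ge3$, there are initial conditions with $Q_0=\frac12M_0+o(M_0)$ and $m=o(M_0)$.
\item[(c)] Fix $1\le k<n$ and $0<x<1$. If $|u_k(0)|^2=(1-o(1))M_0$, then the mass reaches $xM_0$ at time
\[
\bigl(1-x^{2(n-k)}+o(1)\bigr)\frac{M_0^{2(n-k)}}{4(n-k)\gamma}~,
\]
and until then the sites $j\ne k$ carry mass $o(M_0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (a), any fixed fraction larger than $1/2$ on the first site guarantees a lifetime of order $M_0^{2n-2}$. For $n\ge3$, (b) shows that $1/2$ cannot be lowered, and (c) with $k=2$ shows that the order of the transient $T(M_0)$ cannot be improved. We do not determine $m$ between the bounds in (a), and we do not claim that Theorem~\ref{thm:mass} is uniform in $\gamma$.
\end{remark}

The proofs do not use the spectral analysis of \cite{EW20}. Its place is taken by an inequality for chains with arbitrary time-dependent frequencies, proved in Sec.~\ref{sec:obs}. In Secs.~\ref{sec:equations} and \ref{sec:z} we combine it with the concavity of the reduced Hamiltonian to get a nonlinear contraction estimate. This estimate is used twice: to construct $U$ in Sec.~\ref{sec:breather}, and to finish the proof of Theorem~\ref{thm:main} in Sec.~\ref{sec:iter}. In Secs.~\ref{sec:integrals} and \ref{sec:limit} we derive a limiting equation for the distribution of the mass, valid across all resonances. Theorem~\ref{thm:mass} is deduced from it in Sec.~\ref{sec:survive}.

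\section{The effect of the dissipation on the whole chain}\label{sec:obs}

Up to the end of Sec.~\ref{sec:iter}, all constants depend only on $n$, and $M_*$ is chosen large after the others have been fixed. We often write $\sigma_j$ for $\sigma_j(\lambda)$. The definitions give
\begin{equation}\label{eq:sigma}
\sigma_{j-1}\le\sigma_j/\lambda~,\qquad\gamma\sigma_{n-1}\le1~,\qquad\gamma\sigma_{n-1}^2\le1/\lambda~.
\end{equation}
In particular $\kappa_\lambda\le1/\lambda$ if $n\ge3$. Moreover $|\beta_j(M)|=\sqrt M\sigma_1(M)/\sigma_j(M)$, and $\sigma_2/\sigma_j$ is nonincreasing in $\lambda$ for $j\ge2$. Hence, for $1\le\lambda\le M$ and $j\ge2$,
\begin{equation}\label{eq:beta}
\sqrt M\,|\beta_j(M)|\le\sigma_2(\lambda)/\sigma_j(\lambda)~,\qquad\rho(M)\le\min(1,\kappa_\lambda/M)~.
\end{equation}
Each of $\sigma_j$, $\kappa_\lambda$, $|\beta_j|$, $\rho$ changes by a bounded factor when its argument is doubled.

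The next lemma says that the last site detects all the others, whatever their frequencies do.

\begin{lemma}\label{lem:obs}
There are $\alpha\in(0,1)$ and $C$ with the following property. Let $1\le k\le n$, $\lambda\ge1/\alpha$, and let $J$ be an interval of length $|J|\ge1/\lambda$. Suppose that on $J$
\[
\dot z_j=iV_j(t)z_j-i(z_{j-1}+z_{j+1})-\gamma\delta_{jn}z_n+f_j~,\qquad k\le j\le n~,
\]
with $z_{k-1}=z_{n+1}=0$ and $|V_j|\le\alpha\lambda$. Then
\[
\int_J\sum_j\sigma_j^2|z_j|^2\,dt\le C\int_J\Bigl(|z_n|^2+\sum_j\sigma_{j-1}^2|f_j|^2\Bigr)dt~.
\]
\end{lemma}

\begin{proof}
We may assume $k<n$. Covering $J$ by subintervals of length $1/\lambda$ with overlap at most two, we may also assume $J=[0,1/\lambda]$. Put $y_j(s)=\sigma_jz_j(s/\lambda)$, and multiply the $j$th equation by $\sigma_{j-1}$. We obtain
\[
y_j'=-iy_{j-1}+g_j\quad(j<n)~,\qquad\sigma_{n-1}(\lambda y_n'+\gamma y_n)=-iy_{n-1}+g_n~,
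\]
where $|g_j|\le\alpha(|y_j|+|y_{j+1}|)+\sigma_{j-1}|f_j|$. Let $\|\cdot\|$ be the norm of $L^2(0,1)$.

Let $\tilde y_k,\dots,\tilde y_{n-1}$ solve $\tilde y_j'=-i\tilde y_{j-1}$, with $\tilde y_{k-1}=0$ and $\tilde y_j(0)=y_j(0)$. Then $\|y_j-\tilde y_j\|\le C\|g\|$. The function $P=\tilde y_{n-1}$ is a polynomial of degree less than $n$, and the other $\tilde y_j$ are its derivatives, up to powers of $i$. Multiply the last equation by $s(1-s)\overline P$ and integrate by parts. Since $\lambda\sigma_{n-1}$ and $\gamma\sigma_{n-1}$ are at most $1$, and all norms on such polynomials are equivalent,
\[
c\|P\|^2\le\int_0^1s(1-s)|P|^2ds\le C\|P\|\bigl(\|y_n\|+\|g\|\bigr)~.
\]
Therefore $\|y\|\le C(\|y_n\|+\|g\|)$. For small $\alpha$, the part of $g$ which involves $y$ is absorbed on the left.
\end{proof}

Eq.~\eqref{eq:main} is of this form, with $k=1$, $f=0$ and
\begin{equation}\label{eq:V}
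V_j=|u_j|^2+2-\delta_{j1}-\delta_{jn}~.
\end{equation}
Taking $\lambda=3\bar M/\alpha$, we get

\begin{corollary}\label{cor:obs}
Let $\bar M\ge1$. If a solution of \eqref{eq:main} has mass at most $\bar M$ on $J$, and $|J|\ge1/\bar M$, then
\[
\int_J\sum_j\sigma_j(\bar M)^2|u_j|^2\,dt\le C\int_J|u_n|^2\,dt~.
\]
\end{corollary}

By \eqref{eq:mass}, the mass therefore tends to $0$. For a nonzero solution it decreases strictly, since $u_n=0$ on an interval forces $u=0$. So $t_*$ is well defined.

\section{Evolution equations near a family of profiles}\label{sec:equations}

Let $\Pi$ be the projection on the last coordinate. Then \eqref{eq:main} reads $\dot u=i\partial_{\bar u}H-\gamma\Pi u$, with
\[
H(u)=\sum_{j<n}|u_{j+1}-u_j|^2+\frac12\sum_j|u_j|^4~.
\]
Where $u_1\ne0$ we write $u=e^{i\theta}(a,v)$, with $v=(v_2,\dots,v_n)$ and $a=a(M,v)=\sqrt{M-|v|^2}$. Set
\[
K(M,v)=H(a,v)~,\qquad\Omega(M,v)=\partial_MK=1+a^2-\frac{\Re v_2}a~.
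\]
The equations become
\begin{equation}\label{eq:reduced}
\dot\theta=\Omega~,\qquad\dot M=-2\gamma|v_n|^2~,\qquad\dot v=F(M,v)\equiv i\partial_{\bar v}K-\gamma\Pi v~.
\end{equation}
Explicitly, with $v_1=a$, $v_{n+1}=0$ and $V_j$ as in \eqref{eq:V},
\begin{equation}\label{eq:F}
F_j=i(V_j-\Omega)v_j-i(v_{j-1}+v_{j+1})-\gamma\delta_{jn}v_n~.
\end{equation}
If $1\le\lambda\le M/2$, direct differentiation gives, on the ball $|v|^2\le\lambda$,
\begin{equation}\label{eq:K}
\begin{gathered}
D_va=\OO(\sqrt{\lambda/M})~,\quad\Omega=M+\OO(\lambda)~,\quad D_v\Omega=\OO(\sqrt\lambda)~,\quad D_v^2\Omega=\OO(1)~,\\
D_v^2\bigl(K+M|v|^2\bigr)=\OO(\lambda)~,\qquad D_v^3K=\OO(\sqrt\lambda)~.
\end{gathered}
\end{equation}

\begin{definition}
A \emph{profile} is a $C^1$ map $q=(q_2,\dots,q_n)$ on $[M_*,\infty)$ with $|q_j|\le2|\beta_j|$ and $|q'|\le1/M$. Its \emph{residual} is $r(M)=F(M,q)+2\gamma|q_n|^2q'$.
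\end{definition}

The graph $v=q(M)$ is invariant exactly when $r=0$. Given a profile, we put $z=v-q(M)$, always for $t\le t_*$. As the base point is determined by the mass, there will be no need to re-orthogonalize. With $z_1=z_{n+1}=0$, we find
\begin{equation}\label{eq:z}
\dot z_j=i(V_j-\dot\theta)z_j-i(z_{j-1}+z_{j+1})-\gamma\delta_{jn}z_n+\varphi_j+\psi_j+r_j~,
\end{equation}
where
\begin{align*}
\varphi_j&=i\bigl(|v_j|^2-|q_j|^2-\Omega(M,v)+\Omega(M,q)\bigr)q_j-i\delta_{j2}\bigl(a(M,v)-a(M,q)\bigr)~,\\
\psi&=2\gamma\bigl(|v_n|^2-|q_n|^2\bigr)q'~.
\end{align*}

\section{Bounds on the evolution of $z$}\label{sec:z}

We use the weighted norm $|z|_\lambda^2=\sum_{j\ge2}\sigma_j^2|z_j|^2$. It dominates both $|z_n|^2$ and $\sigma_2^2|z|^2$.

\begin{lemma}\label{lem:energy}
There are $\delta>0$ and $C_1\ge1$ such that the following holds for every profile. Let $\lambda\ge8/\alpha$, and suppose that on $J=[t_0,t_1]$
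\[
M\ge M(t_0)/2~,\qquad\lambda\le\delta M~,\qquad|z|^2\le\alpha\lambda/4~,\qquad|r|\le R~.
\]
Put $Z=\sup_J|z|$ and $X=\gamma\int_J|z|_\lambda^2$. Then
\begin{equation}\label{eq:energy}
Z^2+X\le C_1\bigl(|z(t_0)|^2+|J|^2R^2\bigr)~.
\end{equation}
If $|J|\ge1/\lambda$, one also has
\begin{equation}\label{eq:zobs}
X\le C\gamma\int_J|z_n|^2+C|J|^2R^2~.
\end{equation}
\end{lemma}

\begin{proof}
The hypotheses imply $|V_j|\le\alpha\lambda$ for $j\ge2$, and $q$ and $v$ lie in the ball where \eqref{eq:K} holds. By \eqref{eq:beta} and \eqref{eq:K}, we have $|q_n||z|\le2|z|_\lambda$ and $\sigma_j|\varphi_j|\le C\sqrt\delta\,\sigma_2|z|$. Also $|\psi|\le2\gamma|z_n|(|z_n|+2|q_n|)/M$. Thus
\begin{equation}\label{eq:errors}
|\varphi|_\lambda\le C\sqrt\delta\,|z|_\lambda~,\qquad|\psi|\le C\gamma|z_n|~,\qquad M|z||\psi|\le C\gamma\lambda|z|_\lambda^2~.
\end{equation}
Apply Lemma~\ref{lem:obs} to $e^{i\theta}z$, with $k=2$. The contribution of $\varphi$ is absorbed on the left if $\delta$ is small. Those of $\psi$ and $r$ are bounded using \eqref{eq:sigma}, and this gives \eqref{eq:zobs}. If $|J|<1/\lambda$, then $X\le\gamma\int_J|z_n|^2+Z^2$ by \eqref{eq:sigma}. So in all cases
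\begin{equation}\label{eq:X}
X\le C\Bigl(\gamma\int_J|z_n|^2+Z^2+|J|^2R^2\Bigr)~.
\end{equation}

We next introduce
\[
E(M,z)=K(M,q)+D_vK(M,q)z-K(M,q+z)=-\int_0^1(1-s)D_v^2K(M,q+sz)[z,z]\,ds~,
\]
and $G=\partial_{\bar z}E$. By \eqref{eq:K},
\[
E=(M+\OO(\lambda))|z|^2~,\qquad|G|\le CM|z|~,\qquad|\partial_ME|\le C|z|^2~.
\]
Eq.~\eqref{eq:z} can be written as $\dot z=-iG-\gamma\Pi z+\psi+r$, and the term $-iG$ does not change $E$. Comparing with \eqref{eq:z}, we see that $G_n=(\dot\theta-V_n)z_n+z_{n-1}+i\varphi_n$. Using \eqref{eq:errors} and $|v_n|^2|z|^2\le C\lambda|z|_\lambda^2$, we get
\begin{equation}\label{eq:Edot}
\dot E\le-2\gamma M|z_n|^2-2\gamma Y+C\gamma\lambda|z|_\lambda^2+CM|z|R~,\qquad Y=\Re(\bar z_nz_{n-1})~.
\end{equation}

It remains to control $Y$, which vanishes if $n=2$. Let $n\ge3$. If $\gamma\le\lambda$, then $|Y|\le2\lambda|z|_\lambda^2$. If $\gamma>\lambda$, we use \eqref{eq:z} again. With $g=\varphi+\psi+r$,
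\[
\dot Y+\gamma Y=\Re\bigl(i(V_{n-1}-V_n)\bar z_nz_{n-1}-i\bar z_nz_{n-2}+\bar g_nz_{n-1}+\bar z_ng_{n-1}\bigr)~.
\]
In this case $\sigma_{n-1}\ge1/(2\gamma)$ and $\sigma_{n-2}\ge1/(2\gamma\lambda)$, so by \eqref{eq:errors} the right side is $\OO(\gamma\lambda|z|_\lambda^2+|z|R)$. In both cases, for $t\in J$,
\[
\Bigl|\gamma\int_{t_0}^tY\Bigr|\le C\bigl(\lambda X+Z^2+Z|J|R\bigr)~.
\]
Now integrate \eqref{eq:Edot} over $[t_0,t]$, divide by $M(t_0)$, and take the supremum over $t$. This gives
\[
Z^2+\gamma\int_J|z_n|^2\le C|z(t_0)|^2+C\delta(X+Z^2)+CZ|J|R~.
\]
For small $\delta$, this and \eqref{eq:X} imply \eqref{eq:energy}.
\end{proof}

As in Datko's theorem \cite{Datko}, the integrated bound forces a contraction after a definite waiting time.

\begin{proposition}\label{prop:step}
There are $\Lambda,\delta_1>0$ such that the following holds for every profile. Suppose that $|z(t_0)|\le d$ and $d^2\le\delta_1M(t_0)$. Put $L=\Lambda/\kappa_{1+d^2}$, and assume $L|r(M)|\le\delta_1d$ for $M(t_0)/2\le M\le M(t_0)$, $M\ge M_*$. Then, on $[t_0,\min(t_0+L,t_*)]$,
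\[
|z|\le Cd~,\qquad\gamma\int|z_n|^2\le Cd^2~,\qquad M(t_0)-M\le C(1+d^2)\le M(t_0)/2~.
\]
If $t_0+L\le t_*$, then $|z(t_0+L)|\le d/2$.
\end{proposition}

\begin{proof}
Take $\lambda=16C_1(1+d^2)/\alpha$. For small $\delta_1$ and large $M_*$ we have $\lambda\le\delta M(t_0)/2$. As long as the hypotheses of Lemma~\ref{lem:energy} hold, it gives $Z^2+X\le2C_1d^2$. By \eqref{eq:beta}, the mass lost is then at most
\[
4X+16L\sup\rho\le8C_1d^2+16\Lambda/M_*~.
\]
These bounds are strictly stronger than the hypotheses on $z$ and $M$, so by continuity they hold on the whole interval.

Suppose that $t_0+L\le t_*$. Since $X\ge\kappa_\lambda\int|z|^2$ and $\kappa_\lambda\ge c\kappa_{1+d^2}$, there is a time $t'$ in the interval with $|z(t')|^2\le Cd^2/\Lambda$. Applying \eqref{eq:energy} from $t'$ on, we get
\[
|z(t_0+L)|^2\le C_1(C/\Lambda+\delta_1^2)d^2\le d^2/4
\]
for large $\Lambda$ and small $\delta_1$.
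\end{proof}

\section{The decaying breather}\label{sec:breather}

In this section we prove Theorem~\ref{thm:main}(i). The graph we look for is a slow manifold in the sense of \cite{Fenichel}. We construct it directly, since we need bounds which are uniform in $\gamma$.

\begin{lemma}\label{lem:approx}
There is a profile $\tilde q$ with
\[
\tilde q_j=\beta_j(1+\OO(M^{-1}))~,\qquad|\tilde q'|\le CM^{-3/2}~,\qquad|r|\le C\rho^2M^{-7/2}~.
\]
\end{lemma}

\begin{proof}
Put $\epsilon=1/M$ and $h=M/(M-i\gamma)$, so that $|h|\le1$. Then $\beta_j=-\epsilon\beta_{j-1}$ for $1<j<n$, and $\beta_n=-\epsilon h\beta_{n-1}$. Substituting $v_j=\beta_jx_j$ in \eqref{eq:F}, and setting $x_1=1$, we get
\[
F_j=i\beta_{j-1}\mathcal F_j~,\qquad\mathcal F_j=x_j-x_{j-1}+\epsilon R_j(x,\epsilon,h)~.
\]
Here $R_j$ is a smooth function of $x$ near $(1,\dots,1)$, of $\epsilon$ near $0$, and of $h$ in the closed unit disk, and it has no other dependence on $\gamma$. By the implicit function theorem, $\mathcal F=0$ has a smooth solution $x^0(\epsilon,h)$ with $x^0(0,h)=(1,\dots,1)$.

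On functions of $(\epsilon,h)$, the derivative $M\,d/dM$ acts as the smooth real vector field $\mathcal D$ given by $\mathcal D\epsilon=-\epsilon$ and $\mathcal Dh=h(1-h)$. The residual of $q_j=\beta_jx_j(\epsilon,h)$ therefore has the form
\[
r_j=i\beta_{j-1}\bigl(\mathcal F_j(x,\epsilon,h)+\eta S_j(x,\mathcal Dx,h)\bigr)~,\qquad\eta=\epsilon^2\rho=\epsilon^{2n-2}\Im h~,
\]
where $S$ is polynomial in the real and imaginary parts of its arguments. Note that $\mathcal D\eta=\OO(\eta)$, because $\mathcal D\Im h=(1-2\Re h)\Im h$. We take
\[
x=x^0-\eta\,D_x\mathcal F(x^0,\epsilon,h)^{-1}S(x^0,\mathcal Dx^0,h)~.
\]
Then $r=\OO(\beta_1\eta^2)$, as claimed. The other two bounds follow from the smoothness of $x$.
\end{proof}

\begin{remark}
The first approximation $q_j^0=\beta_jx_j^0$ solves $F(M,q^0)=0$. It describes a periodic orbit of a chain in which the lost mass is fed back at site $1$. For small $\gamma$ these are the damped and driven breathers of \cite{CW}. For $h=1$ one obtains $p(M)$.
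\end{remark}

\begin{proposition}\label{prop:exact}
There is a profile $q$ with residual zero and $|q-\tilde q|\le C\rho M^{-4}$.
\end{proposition}

\begin{proof}
Consider the solution which starts at $v=\tilde q(M_0)$, and let $z=v-\tilde q(M)$. The function $d(M)=\rho(M)M^{-4}\le1$ decreases in $M$, so it increases in time. By \eqref{eq:beta}, $|r|/\kappa_1\le CM^{-1/2}d(M)$. We can thus apply Proposition~\ref{prop:step} repeatedly, each time with the current value of $d(M)$, and we find
\[
|z|\le C\rho M^{-4}\le CM^{-7/2}|\beta_n|\qquad\text{on }[0,t_*]~.
\]
In the last step we used $\gamma|\beta_n|\le\sqrt M$. In particular $v_j=\beta_j(1+\OO(M^{-1}))$ and $|\dot M|\ge\rho$, so the orbit is a graph over $[M_*,M_0]$.

To bound its slope, note that \eqref{eq:z} gives
\[
|\dot z+\gamma\Pi z|\le C\rho M^{-3}+C\gamma|z_n|/M~.
\]
Thus $\frac d{dt}|z_n|\le-\frac\gamma2|z_n|+C\rho M^{-3}$. Since $z_n(0)=0$ and $\rho M^{-3}$ increases in time, we get $\gamma|z_n|\le C\rho M^{-3}$. Hence $|\dot z|\le C\rho M^{-3}$, and $|dv/dM|\le CM^{-3/2}\le1/M$.

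Now let $M_0\to\infty$. A subsequence of the graphs converges locally uniformly. The limit obeys the same bounds, and it solves the equation $q'=-F(M,q)/(2\gamma|q_n|^2)$, which is regular because $|q_n|\ge|\beta_n|/2$.
\end{proof}

Put $b=(a(M,q),q)$, and let $U$ be a solution on this graph with mass $M_*$ at time $0$. It satisfies \eqref{eq:drift}. Since $0<\rho\le1$, it stays on the graph for all $t\le0$, and its mass tends to $\infty$ as $t\to-\infty$.

To prove \eqref{eq:width}, let $\hat p=(p_2,\dots,p_n)$. The derivatives of $x^0$ with respect to $h$ are $\OO(\epsilon)$, so
\[
|q_n^0-p_n|=M^{3/2-n}\,|hx_n^0(\epsilon,h)-x_n^0(\epsilon,1)|=M^{3/2-n}|1-h|\,(1+\OO(\epsilon))~.
\]
For $1<j<n$, both $q^0$ and $\hat p$ solve $F_j=0$, an equation which does not contain $\gamma$. Subtracting and using \eqref{eq:K}, we get $|q_j^0-p_j|\le C\epsilon|q^0-\hat p|$. Moreover $|b_1-p_1|\le C\epsilon|q-\hat p|$, and
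\[
|q-q^0|\le C\rho M^{-5/2}\le CM^{3/2-2n}|1-h|~.
\]
As $|1-h|=\gamma/\sqrt{M^2+\gamma^2}$, this proves \eqref{eq:width}.

\section{Iterating}\label{sec:iter}

We now complete the proof of Theorem~\ref{thm:main}. From here on, $z=v-q(M)$ refers to the exact profile, so $r=0$. Suppose that $|z(s)|^2\le\delta_1M(s)$ at some time $s$. Put
\[
d_k=2^{-k}|z(s)|~,\qquad s_0=s~,\qquad s_{k+1}=s_k+\Lambda/\kappa_{1+d_k^2}~.
\]
In one step $d_k^2$ is divided by $4$ and the mass by at most $2$. So Proposition~\ref{prop:step} applies at every step up to time $t_*$, and
\begin{equation}\label{eq:steps}
|z|\le Cd_k~,\qquad\gamma\int|z_n|^2\le Cd_k^2\qquad\text{on }[s_k,s_{k+1}]~.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
If $D^2\le cM$ and $\vartheta$ is the minimizing phase, then $u_1\ne0$ and $|e^{i\theta}-e^{i\vartheta}|\le2D/b_1$. Hence $|z|\le2D$. Conversely, $D\le2|z|$ when $|v|^2\le M/2$. The claim follows from \eqref{eq:steps} with $s=0$, since no step is longer than the first.
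\end{proof}

We turn to arbitrary initial conditions. Let $N=\sum_{j\ge2}|u_j|^2$. We call an interval $J$ \emph{dyadic} if on it $\bar M/2\le M\le\bar M$, where $\bar M=2^{-k}M_0\ge M_*$. We call it \emph{short} if, in addition, $n\ge3$ and $|J|<1/\bar M$. On a dyadic interval which is not short,
\begin{equation}\label{eq:dyadic}
\kappa_{\bar M}\int_JN\le C\gamma\int_J|u_n|^2\le C\bar M~.
\end{equation}
This follows from Corollary~\ref{cor:obs} and \eqref{eq:mass}. For $n=2$ the first inequality is trivial.

\begin{lemma}\label{lem:entry}
Every solution satisfies $|z(t)|\le M_0^{-1}e^{-c\kappa_1t}$ for $CT(M_0)\le t\le t_*$.
\end{lemma}

\begin{proof}
Let $s$ be the first time at which $N\le\delta_1M/4$, or $s=t_*$ if this does not happen earlier. By \eqref{eq:dyadic}, a dyadic subinterval of $[0,s]$ has length at most $C/\kappa_{\bar M}$. The same bound holds for short intervals, because $\kappa_{\bar M}\le1/\bar M$. Summing over $\bar M$ gives $s\le CT(M_0)$.

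If $s<t_*$, then $|z(s)|^2\le\delta_1M(s)$, and \eqref{eq:steps} applies. The steps with $d_k\ge1$ take a total time at most $CT(M_0)$, again by a dyadic sum. Each later step takes at most $C/\kappa_1$. Thus $|z(t)|\le Ce^{-c\kappa_1(t-CT(M_0))}$ for $t\ge CT(M_0)$. Since $\kappa_1T(M_0)\ge\log M_0$, the claim follows after a change of constants.
\end{proof}

To compare the progress of $u$ with that of $U$, we use
\[
\Theta(t)=\frac d{dt}\bigl(B(M(t))+t\bigr)=1-\frac{|u_n|^2}{|b_n(M)|^2}\le1~.
\]
Let $t_1$ be the first time at which $N\le1$, or $t_1=t_*$ if this does not happen earlier. If $t_1<t_*$, then by \eqref{eq:steps} both $\sup|z|$ and $\gamma\int|z_n|^2$ are at most $C$ on $[t_1,t_*]$. On this interval we set
\[
\xi=\frac{\sigma_2(1)|z|}{|\beta_n(M)|}=|z|\sqrt{\kappa_1/\rho(M)}~.
\]

\begin{lemma}\label{lem:clock}
For $t_1\le s<t_*$ one has $\int_s^{t_*}|\Theta|\le C\bigl(\xi(s)+\xi(s)^2\bigr)/\kappa_1$.
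\end{lemma}

\begin{proof}
Start the iteration at $s$. Each step has length at most $C/\kappa_1$ and changes the mass by at most $C$. For large $M_*$, it therefore changes $|\beta_n|$ by a factor at most $3/2$. By \eqref{eq:steps}, the integral of $|z_n/b_n|^2$ over the $k$th step is at most $C(3/4)^{2k}\xi(s)^2/\kappa_1$. Now use $|\Theta|\le2|z_n/b_n|+|z_n/b_n|^2$ and the Cauchy--Schwarz inequality, and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $t$ be as in Lemma~\ref{lem:entry}, so that $t\ge t_1$, and let $\widehat M(t)$ be the mass of $U(t-t_*)$. Lemma~\ref{lem:clock} and $\rho\le\kappa_1$ give
\[
|B(\widehat M)-B(M)|=\Bigl|\int_t^{t_*}\Theta\Bigr|\le\frac{C|z(t)|}{\rho(M)}~.
\]
Since $B'$ is comparable to $1/\rho$, we get $|\widehat M-M|\le C|z|$. The variables $(a,v)$ of the two solutions, and their phase velocities $\Omega$, thus differ by at most $C|z|$. Choose $\vartheta$ so that the phases agree at $t_*$. At time $t$ they differ by at most $CM_0^{-1}\kappa_1^{-1}e^{-c\kappa_1t}$. As $|u|\le\sqrt{M_0}$, the claim follows.
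\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We have to show that $\int_0^t\Theta\le C/\kappa_1$. Let $C_2$ be a large constant. Let $t_2\ge t_1$ be the first time at which $\xi\le C_2$, or $t_2=t_*$ if this does not happen earlier. We treat the parts of $[0,t]$ which lie in three ranges.

On $[0,t_1)$ we have $N>1$. We cut this part into dyadic intervals, one for each $\bar M$. If $J$ is not short, \eqref{eq:dyadic} and \eqref{eq:beta} give $\int_J|u_n|^2\ge c\bar M|J|\sup_J|b_n|^2$, and so $\int_J\Theta\le0$. Short intervals occur only if $n\ge3$, and they contribute at most $\sum1/\bar M\le1\le1/\kappa_1$.

On $[t_1,t_2)$ we have $\xi>C_2$. If $n=2$, this says that $|z_n|>C_2|\beta_n|$, and then $\Theta\le0$. If $n\ge3$, we cut this part into intervals of length one and a remainder, which contributes at most $1\le1/\kappa_1$. On a unit interval $J$ the mass changes by at most $C$, and \eqref{eq:zobs} applies with a constant $\lambda$ and $R=0$. It gives $\int_J|z_n|^2\ge cC_2^2\sup_J|b_n|^2$. Since $|u_n|^2\ge\frac12|z_n|^2-|b_n|^2$, we again have $\int_J\Theta\le0$.

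The part after $t_2$ contributes at most $C/\kappa_1$, by Lemma~\ref{lem:clock}.
\end{proof}

\section{Approximate integrals}\label{sec:integrals}

The rest of the paper proves Theorem~\ref{thm:mass}. Now $\gamma$ is fixed, and constants may depend on it. We set $\epsilon=1/M_0$, $w=\sqrt\epsilon\,u$, $I_j=|w_j|^2$, and use the fast time $s=t/\epsilon$. Then
\[
\frac{dw}{ds}=i\partial_{\bar w}\mathcal H-\epsilon\gamma\Pi w~,\qquad\mathcal H=\tfrac12|I|^2+\epsilon\sum_{j<n}|w_{j+1}-w_j|^2~.
\]
The fraction of the mass which has been lost, $\mu=1-|w|^2$, increases strictly from $0$ towards $1$.

Let $y_j=\epsilon^{n-j}w_j$, and define the real matrix $A=A(I)$ by $(Ay)_j=I_jy_j-y_{j-1}$, with $y_0=0$. A direct calculation gives
\begin{equation}\label{eq:y}
\frac{dy}{ds}=iAy+\OO(\epsilon|y|)~,\qquad\frac{d\mu}{ds}=2\gamma\epsilon|y_n|^2~,\qquad
\frac{d\mathcal H}{ds}=-2\gamma\epsilon\bigl(\Re(\bar y_n(Ay)_n)+\epsilon|y_n|^2\bigr)~.
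\end{equation}
On any time interval during which $\mu$ goes from $\mu'$ to $\mu''$,
\begin{equation}\label{eq:yobs}
\epsilon\int|y|^2ds\le C(\mu''-\mu'+\epsilon)~.
\end{equation}
Indeed, this is Corollary~\ref{cor:obs} if the interval has length at least $1$ in $s$, and otherwise it follows from $|y|\le1$.

Let $e_1,\dots,e_n$ be the standard basis and $\one=(1,\dots,1)$. Let $\mathcal K$ be the finite set of $k\in\mathbb Z^n$ with $\sum k_j=0$ and $\sum|k_j|\le4n-2$. For a nonzero $\omega\in[0,1]^n$, let $l(\omega)$ be the last index with $\omega_l>0$, and put
\[
W(\omega)=\{\nu\in\mathbb R^n:\ k\cdot\nu=0\text{ for all }k\in\mathcal K\text{ with }k\cdot\omega=0\}~.
\]
This space contains $\omega$ and $\one$. Also $W(\tilde\omega)\supset W(\omega)$ for $\tilde\omega$ near $\omega$. We write $\mathbb P_\omega$ for the orthogonal projection on $W(\omega)$.

\begin{lemma}\label{lem:integral}
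Fix $\omega$ and $\nu\in W(\omega)$. For $I$ in a neighborhood of $\omega$, independent of $\epsilon$, there is a function $\Phi(w)=\nu\cdot I+\OO(\epsilon)$ such that $|d\Phi/ds|\le C\epsilon|y|^2$ along solutions. If $\nu_j=0$ for all $j\ge l(\omega)$, then $|d\Phi/ds|\le C\epsilon^2|y|^2$. The constants depend on $\omega$ and $\nu$.
\end{lemma}

\begin{proof}
We use the usual Lie series for a resonant normal form, and keep track of the sites involved. Take a cube around $\omega$ on which $I_{l(\omega)}$, and all $k\cdot I$ with $k\in\mathcal K$ and $k\cdot\omega\ne0$, stay away from zero. A \emph{term of order $p$} is a function $g(I)w^{\mathbf a}\bar w^{\mathbf b}$ with the following properties: $g$ is smooth on the cube, the term depends on at most $p+1$ consecutive sites, and $k=\mathbf a-\mathbf b$ satisfies $\sum k_j=0$ and $\sum|k_j|\le2p$.

The coefficient of $\epsilon^p$ in $\mathcal H$ is a sum of terms of order $p$. The Poisson bracket of terms of orders $p$ and $p'$ is a sum of terms of order $p+p'$, since it vanishes unless their sites overlap. Taking the bracket with $\frac12|I|^2$ multiplies a term by $i\,k\cdot I$. Hence we can choose successively real sums $\chi_p$ of terms of order $p$, for $1\le p<2n$, such that the formal series $e^{\{\cdot,\chi\}}\mathcal H$, with $\chi=\sum\epsilon^p\chi_p$, contains only terms with $k\cdot\omega=0$ below order $2n$. These terms commute with $\nu\cdot I$.

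Let $\Phi=\sum_{p<2n}\epsilon^p\Phi_p$ be the truncation of $e^{-\{\cdot,\chi\}}(\nu\cdot I)$. Then $\{\Phi,\mathcal H\}=\OO(\epsilon^{2n})$. This is $\OO(\epsilon^2|y|^2)$, because $|y|\ge c\epsilon^{n-1}$.

The dissipation contributes $-2\epsilon\gamma\Re(w_n\partial_{w_n}\Phi)$ to $d\Phi/ds$. If $f$ is a term of order $p$, every monomial in $w_n\partial_{w_n}f$ has a factor $w_n\bar w_j$ with $j\ge n-p$, since $\sum k_j=0$. Therefore $\epsilon^p|w_n\partial_{w_n}f|\le C|y|^2$, which proves the first bound.

Finally, suppose that $\nu_j=0$ for $j\ge l=l(\omega)$. Then $\Phi_p$ depends only on the sites $j\le l-1+p$. Thus $|w_n\partial_{w_n}\Phi|\le C\epsilon^{n-l+1}|w_n|\le C\epsilon|y_l||y_n|$, and the second bound follows.
\end{proof}

\section{The limit of large mass}\label{sec:limit}

The sites are emptied on very different time scales. To see all of them at once, we regard $I$ as a function of $\mu\in[0,1)$. We keep track of time through the matrix-valued measure on the $\mu$ axis
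\[
d\Gamma^\epsilon=2\gamma\epsilon\,yy^*ds~,
\]
a simple analogue of a defect measure \cite{Gerard}.

\begin{proposition}\label{prop:limit}
Every sequence of solutions with $\epsilon\to0$ has a subsequence along which $I(\mu)\to\omega(\mu)$ locally uniformly on $[0,1)$, and $d\Gamma^\epsilon\to\Gamma(\mu)d\mu$ weakly on compact intervals. The curve $\omega$ is Lipschitz. For almost every $\mu$ there is $\tau\in[0,1]$ such that, with $l=l(\omega(\mu))$,
\begin{equation}\label{eq:limit}
\omega'=-\mathbb P_\omega\bigl(\tau e_l+(1-\tau)e_n\bigr)~,\qquad
\Gamma_{ll}=\tau\,\omega_l^{2(n-l)}~,\qquad\Gamma_{jj}=0\quad(j<l)~.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Compactness.} We use confinement by convexity, as in Nekhoroshev theory \cite{BG,Lochak}. Fix a nonzero $\omega^0$. We have
\[
|I-\omega^0|^2=2\mathcal H-2\,\omega^0\cdot I+|\omega^0|^2+\OO(\epsilon)~.
\]
Apply Lemma~\ref{lem:integral} with $\nu=\omega^0$, and use \eqref{eq:y} and \eqref{eq:yobs}. As long as $I$ stays near $\omega^0$, the quantity $|I-\omega^0|^2$ changes by at most $C(\mu''-\mu'+\epsilon)$ between $\mu'$ and $\mu''$. So if $I(\mu')\to\omega^0$ and $\mu''-\mu'\to0$ along a subsequence, then also $I(\mu'')\to\omega^0$. This proves equicontinuity on compact intervals, and a subsequence converges to a continuous curve $\omega$.

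Lemma~\ref{lem:integral} and \eqref{eq:yobs} also give, for every $\mu_0$ and every $\nu\in W(\omega(\mu_0))$:
\begin{equation}\label{eq:local}
\nu\cdot\omega\text{ is Lipschitz near }\mu_0,\text{ and is constant there if }\nu_j=0\text{ for all }j\ge l(\omega(\mu_0))~.
\end{equation}
By \eqref{eq:yobs}, a further subsequence of the $d\Gamma^\epsilon$ converges to a measure with a bounded density $\Gamma\ge0$. By \eqref{eq:y}, $\Gamma_{nn}=1$.

\emph{The frequencies seen at the last site.} By \eqref{eq:y},
\[
\frac d{ds}(yy^*)=i(Ayy^*-yy^*A^*)+\OO(\epsilon|y|^2)~.
\]
Multiply by $2\gamma\epsilon$ and integrate between two values of $\mu$. The boundary terms and the error are $\OO(\epsilon)$. Hence $A\Gamma=\Gamma A^*$ almost everywhere, with $A=A(\omega)$. Near a point where $\omega_l>0$ we have $|y_j|\le C\epsilon|y_l|$ for $j<l$. So, almost everywhere, $\Gamma_{jj}=0$ for $j<l(\omega)$.

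Fix such a $\mu$, and give $\mathbb C^n/\ker\Gamma$ the scalar product defined by $\Gamma$. The identity $A\Gamma=\Gamma A^*$ says that $A^*$ acts on this space as a self-adjoint operator. Here $e_n$ is a unit vector, $e_j=0$ for $j<l$, and $A^*e_j=\omega_je_j-e_{j-1}$, with $e_0=0$. Therefore
\[
(-A^*)^{n-l}e_n=e_l~,\qquad A^*e_l=\omega_le_l~.
\]
It follows that the spectral measure of $e_n$ is $\tau\delta_{\omega_l}+(1-\tau)\delta_0$ for some $\tau\in[0,1]$, with $\tau=1$ if $l=n$. This gives the formula for $\Gamma_{ll}$, and also $(A\Gamma)_{nn}=\tau\omega_l$. Passing to the limit in the last equation of \eqref{eq:y}, we get
\begin{equation}\label{eq:limitenergy}
\frac d{d\mu}\,\tfrac12|\omega|^2=-\tau\omega_l\qquad\text{almost everywhere.}
\end{equation}

\emph{The equation for $\omega$.} Consider first an interval on which $\omega$ is Lipschitz. For each $k\in\mathcal K$, the derivative of $k\cdot\omega$ vanishes almost everywhere on the zero set of $k\cdot\omega$. Thus $\omega'\in W(\omega)$ almost everywhere.

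The vector $\omega'+\tau e_l+(1-\tau)e_n$ is orthogonal to $\one$, since $\one\cdot\omega=1-\mu$. It is orthogonal to $\omega$ by \eqref{eq:limitenergy}. By \eqref{eq:local}, it is orthogonal to every $\nu\in W(\omega)$ which vanishes for $j\ge l$. These vectors span $W(\omega)$. Indeed, every $\nu\in W(\omega)$ has $\nu_{l+1}=\dots=\nu_n$, because $e_j-e_{j+1}\in\mathcal K$, and so
\[
\nu-\nu_n\one-\frac{\nu_l-\nu_n}{\omega_l}\,\omega
\]
vanishes for $j\ge l$. This proves the first equation of \eqref{eq:limit} on such an interval. In particular $|\omega'|\le1$ there.

\emph{The Lipschitz property.} We show that $\omega$ is Lipschitz near each $\mu_0$, by downward induction on the dimension of $W_0=W(\omega(\mu_0))$. Let $\mathbb P$ be the projection on $W_0$. By \eqref{eq:local}, $\mathbb P\omega$ is Lipschitz near $\mu_0$, which settles the case $W_0=\mathbb R^n$.

At a nearby point where $(1-\mathbb P)\omega\ne0$, the space $W(\omega)$ contains both $W_0$ and $\omega$, so its dimension is larger. By induction and the previous step, $\omega$ has Lipschitz constant $1$ on each component of the set of these points. The continuous function $(1-\mathbb P)\omega$ vanishes elsewhere, so it too is Lipschitz.
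\end{proof}

\begin{corollary}\label{cor:support}
If $\omega(\mu_0)$ is a multiple of the indicator vector of a set $S$ of sites, then $\omega(\mu)$ vanishes outside $S$ for $\mu\ge\mu_0$ close to $\mu_0$. If $S=\{k\}$ with $k<n$, then $\omega=(1-\mu)e_k$ for all $\mu\ge\mu_0$, and $\Gamma_{kk}=(1-\mu)^{2(n-k)}$ almost everywhere on $[\mu_0,1)$.
\end{corollary}

\begin{proof}
The indicator vector $\nu$ of the complement of $S$ is a combination of $\one$ and $\omega(\mu_0)$. It therefore lies in $W(\omega(\mu))$ for $\mu$ near $\mu_0$, and \eqref{eq:limit} gives $\nu\cdot\omega'\le0$. This proves the first claim. For $S=\{k\}$ it propagates to all $\mu\ge\mu_0$ by continuity, and then \eqref{eq:limitenergy} gives $\tau=1$.
\end{proof}

\section{The mass which survives}\label{sec:survive}

In parts (a) and (c) of Theorem~\ref{thm:mass}, it is enough to consider sequences which converge as in Proposition~\ref{prop:limit}. The original time is recovered from
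\begin{equation}\label{eq:time}
d\Gamma^\epsilon_{jj}=2\gamma\epsilon^{2(n-j)}I_j\,dt~.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mass}(c)]
Here $\omega(0)=e_k$. By Corollary~\ref{cor:support}, $\omega=(1-\mu)e_k$, and \eqref{eq:time} gives
\[
2\gamma\epsilon^{2(n-k)}t(\mu)\to\int_0^\mu(1-\mu')^{2(n-k)-1}d\mu'~.
\]
Take $\mu=1-x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}(a)]
Let $\mu_1$ be the first value of $\mu$ with $l(\omega)=1$, and put $\mu_1=1$ if there is none. Then $\Gamma_{11}=0$ before $\mu_1$, and $\Gamma_{11}=(1-\mu)^{2n-2}$ after it. By \eqref{eq:time},
\[
2\gamma\epsilon^{2n-2}(1-\mu)\,dt=\sum_j\epsilon^{2j-2}d\Gamma_{jj}^\epsilon\to\Gamma_{11}\,d\mu~.
\]
Theorem~\ref{thm:main}(iii) bounds the remaining time: $0\le t_*-t(\mu)\le B((1-\mu)M_0)+C$. Let first $\epsilon\to0$ and then $\mu\to1$. With \eqref{eq:life}, we get $t_*/B(M_0)\to(1-\mu_1)^{2n-2}$, that is,
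\begin{equation}\label{eq:m}
m/M_0\to1-\mu_1=\lim_{\mu\to\mu_1}\omega_1(\mu)~.
\end{equation}

The off-diagonal entries of an orthogonal projection $\mathbb P$ have modulus at most $1/2$, because $2\mathbb P-1$ is an orthogonal matrix. For $\mu<\mu_1$ we have $l\ge2$, so \eqref{eq:limit} gives $|\omega_1'|\le1/2$. Therefore
\[
|m-Q_0|\le\tfrac12(M_0-m)+o(M_0)~,
\]
which is equivalent to the two stated bounds.

If $(4n-2)\sum_{j\ge2}\omega_j<\omega_1$, then no $k\in\mathcal K$ with $k_1\ne0$ is orthogonal to $\omega$, and so $e_1\in W(\omega)$. As long as this holds and $\mu<\mu_1$, we have $\omega_1'=0$, and $\sum_{j\ge2}\omega_j$ decreases. The condition thus persists up to $\mu_1$. It holds initially if $N_0\le Q_0/(4n)$, and then \eqref{eq:m} gives $m=Q_0+o(M_0)$.
\end{proof}

The orbits for part (b) are trapped in the resonance between the first two sites. We find them by Wa\.zewski's argument, see \cite{Conley}.

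\begin{proof}[Proof of Theorem~\ref{thm:mass}(b)]
Put
\[
x=\frac{|u_1|^2-|u_2|^2}{\sqrt{2M}}~,\qquad\phi=\arg(-u_1/u_2)~,\qquad X_\pm=x\pm\phi~.
\]
Consider the arc of initial conditions of mass $M_0$ with $u_1>0$, $u_3=\dots=u_n=0$, $X_-=0$ and $X_+\in[-1,1]$. They all have $Q_0=\frac12M_0+\OO(\sqrt{M_0})$. Fix $\eta>0$, and follow each orbit as long as $\mu\le1-\eta$ and it stays in the square $|X_\pm|\le1$.

Any limit of such pieces of orbits starts at $\frac12(e_1+e_2)$ and has $\omega_1=\omega_2$. By Corollary~\ref{cor:support} with $S=\{1,2\}$, it has $\omega_3=\dots=\omega_n=0$ throughout. Hence, uniformly on these pieces, $|u_3|^2=o(M)$, while $|u_1|^2$ and $|u_2|^2$ are $(\frac12+o(1))M$. In particular $\phi$ remains defined. Since $n\ge3$, Eq.~\eqref{eq:main} gives
\[
\dot x=\sqrt{2M}\,(\sin\phi+o(1))~,\qquad\dot\phi=\sqrt{2M}\,(x+o(1))~.
\]
In the square $|\sin\phi-\phi|\le1/6$. So, for large $M_0$,
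\[
\bigl|\dot X_\pm/\sqrt{2M}\mp X_\pm\bigr|\le1/2~.
\]
An orbit can therefore leave the square only through the sides $X_+=\pm1$, and it crosses them transversally.

If every orbit of the arc left while $\mu<1-\eta$, the side of exit would be a locally constant function on the arc. This is impossible, since it takes different values at the two ends. So some orbit stays in the square until $\mu=1-\eta$.

Now let $\eta\to0$ sufficiently slowly as $M_0\to\infty$. Every limit of the resulting orbits has $\omega_1=\omega_2$ on $[0,1)$, and hence $\mu_1=1$. By \eqref{eq:m}, $m=o(M_0)$.
\end{proof}

\end{document}
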